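\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\One}{\mathbf 1}
\newcommand{\D}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{Random countable sets:\\characterization by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random countable subset of the circle is an unordered uniform sample
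whenever it is invariant in distribution under a primitive, non-M\"obius group
of piecewise continuous bijections that contains the rotations. No
independence is assumed; Tsirelson's characterization by independence and
stationarity is a special case. Stationarity and one further symmetry are
enough, with exactly three kinds of exceptions.
\end{abstract}

\section*{Introduction}

Let $U_1,U_2,\dots$ be independent uniform points of the circle
$\T=\R/\mathbb Z$. The set
\[
S=\{U_1,U_2,\dots\}
\]
is the \emph{unordered infinite sample}. Another random countable set is said
to be distributed like $S$ if a suitable joining makes the two sets equal.
Tsirelson showed that Brownian local minimizers are distributed like $S$
\cite{T1}, and then that the same is true of every stationary random dense
countable set whose fragments on disjoint arcs are independent
\cite[Th.~1.11]{T2}. In \cite[Sect.~9]{T3} he relaxed independence to
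quasi-independence. The theorem applies, for instance, to the sets studied by
Vidmar and Warren \cite{VW}. The results of Kendall \cite{Ke} and Herriger
\cite{He} concern a coarser, hit-or-miss notion of distribution, which does
not separate $S$ from the randomly shifted rationals.

That last set shows that stationarity alone is insufficient. We prove that
what has to be added is just some more symmetry. Independence and stationarity
together allow us to cut the circle into arcs and rearrange them without
changing the distribution. This consequence turns out to be enough by itself,
and the rearrangements may be replaced with almost any other maps.

\begin{thm}
Let $X$ be a stationary random countable subset of the circle, almost surely
infinite. Then $X$ is distributed like $S$ if it is invariant in distribution
under either

(I) a primitive group of piecewise continuous bijections that contains the
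rotations and is not contained in the M\"obius group; or

(II) a single piecewise continuous bijection $f$ that is not a M\"obius map,
does not permute the cosets of a nontrivial finite subgroup, and is not an
interval exchange (direct or reversed).

For every nonsingular $f$ excluded in (II) there is a dense counterexample.
\end{thm}

(See Theorems \ref{th:general} and \ref{th:sharp}.) No smoothness of the maps
is required, and $X$ is not assumed to be dense. If it is dense, then
quasi-invariance may replace invariance, and we obtain a necessary and
sufficient condition, Theorem \ref{th:dense}. It contains the theorem of
\cite{T2} together with its quasi-independent version (Corollary
\ref{cor:indep}).

For finite sets invariant under all interval exchanges, a de Finetti theorem
of this kind is classical \cite[Ch.~1]{Ka}. Without density, quasi-invariance
leaves much freedom; see Goldin, Moschella and Sakuraba \cite{GMS}. Our first
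two exceptions also occur in the classification of transitive groups of circle
homeomorphisms by Giblin and Markovic \cite{GM}. That classification is
topological and is not used here, since we need control of null sets.

\section{Definitions and claims}\label{sect1}

Probability spaces are assumed to be standard. We write $\mes$ for Lebesgue
measure in any dimension, $R_s(x)=x+s$ for the rotations, and
$e(x)=\exp(2\pi\mathrm i x)$. A map of $\T$ acts on $\T^n$ coordinatewise. For
$L\subset\T$, the set $L^n_{\ne}$ consists of the $n$-tuples of distinct
points of $L$.

A \emph{random countable set} is $X=\{X_1,X_2,\dots\}\cap\T$, where the $X_k$
are random variables with values in $\T\cup\{\partial\}$, those in $\T$ being
distinct. The dummy value $\partial$ allows finite and empty sets; it is
omitted when $X$ is infinite a.s. Following \cite{T1}, we call $X,X'$
\emph{identically distributed}, and write $X\sim X'$, if $X=X'$ a.s.\ under
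some joining of their probability spaces. This relation is transitive. We call
$X$ \emph{uniform} if $X\sim S$.

By a \emph{property} we mean a Borel set of sequences, membership in which
depends only on the subset of $\T$ that the sequence enumerates. We write
$X\approx X'$ if $X$ and $X'$ have the same almost sure properties. Clearly
$X\sim X'$ implies $X\approx X'$.

A \emph{piecewise homeomorphism} is a bijection of $\T$ that is continuous off
a finite set. These maps form a group. Such a map is \emph{nonsingular} if it
and its inverse preserve Lebesgue null sets.

\begin{definition}
Let $g$ be a piecewise homeomorphism. We say that $X$ is \emph{invariant}
under $g$ if $g(X)\sim X$, and that $g$ is a \emph{symmetry} of $X$ if
$g(X)\approx X$. We call $X$ \emph{stationary} if it is invariant under every
rotation.
\end{definition}

The symmetries of $X$ form a group. In \cite{T2} stationarity means
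$X\sim R_U(X)$ for an independent uniform $U$. This implies our condition,
since then $R_s(X)\sim R_{s+U}(X)\sim X$.

Consider the finite measures
\begin{equation}\label{nu}
\nu_n(C)=\sum_{k_1,\dots,k_n}2^{-k_1-\dots-k_n}\,
\PP\bigl((X_{k_1},\dots,X_{k_n})\in C\bigr),\qquad C\subset\T^n_{\ne}\,.
\end{equation}
We have $\nu_n(C)=0$ if and only if $X^n_{\ne}\cap C=\emptyset$ a.s. Hence
$\nu_n$ is quasi-invariant under every symmetry. A nonzero finite measure
$\nu$ on $\T$ that is quasi-invariant under all rotations is equivalent to
$\mes$, because $\int\nu(A+s)\,\D s=\nu(\T)\mes A$. So if the rotations are
symmetries and $X$ is not a.s.\ empty, then all symmetries are nonsingular,
and $\PP(x\in X)=0$ for each $x$. Changing a map on a finite set is then
immaterial. From now on groups are taken to be closed under such changes, and
formulas for maps are meant to hold off a finite set.

A piecewise homeomorphism $g$ is a \emph{M\"obius map} if
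\[
e(\pm g(x))=e(c)\,\frac{e(x)-w}{1-\bar w e(x)}
\]
for some $c\in\T$ and $|w|<1$. It is a \emph{direct} (\emph{reversed})
\emph{interval exchange} if $g(x)-x$ (respectively, $g(x)+x$) is a step
function. It \emph{respects} a subgroup $H\subset\T$ if, for all $x,y$ outside
a finite set, $x-y\in H$ implies $g(x)-g(y)\in H$.

\begin{definition}
A group of piecewise homeomorphisms containing all rotations is
\emph{primitive} if $\{0\}$ and $\T$ are the only subgroups respected by all
its elements. It is \emph{ample} if, in addition, it contains a map that is
not M\"obius.
\end{definition}

A group containing an ample group is ample. The group of direct interval
exchanges is ample. Indeed, if $0\ne h\in H$ and $c\notin H$, the exchange of
two short arcs around $0$ and $c$ fixes a neighborhood of $h$, and so does not
respect $H$.

\begin{theorem}\label{th:dense}
A random dense countable set is uniform if and only if its group of symmetries
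is ample.
\end{theorem}

\begin{corollary}[cf.\ \cite{T2,T3}]\label{cor:indep}
Let all rotations be symmetries of a random dense countable set $X$. Suppose
that for every partition of $\T$ into arcs $I_1,\dots,I_m$ we have
$X\approx Y_1\cup\dots\cup Y_m$, where the $Y_j$ are independent copies of the
fragments $X\cap I_j$. Then $X$ is uniform.
\end{corollary}

The second assumption holds if the fragments have independent enumerations,
and more generally if they have enumerations whose joint distribution is
equivalent to the product of its marginals.

\begin{proof}
The relation $\approx$ passes to images and to fragments. By Fubini's theorem,
applied to one term at a time, it also passes to finite independent unions.
Let $g$ be an interval exchange that shifts $I_j$ by $c_j$. Then
$g(X)\approx\bigcup_j(Y_j+c_j)$ and $Y_j+c_j\approx X\cap(I_j+c_j)$. The arcs
$I_j+c_j$ form a partition, so $g(X)\approx X$. Theorem \ref{th:dense}
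applies.
\end{proof}

Under invariance, density can be dropped as well.

\begin{theorem}\label{th:general}
If a random countable set $X$ is invariant under an ample group, then
$X\sim\{U_k:k\le N\}$ for some random $N\in\{0,1,\dots,\infty\}$ independent
of $(U_k)_k$.
\end{theorem}

\begin{definition}\label{def:exc}
A set of piecewise homeomorphisms is \emph{exceptional} if at least one of the
following holds:

(a) all its elements are M\"obius maps;

(b) all its elements respect one and the same finite subgroup $H\ne\{0\}$;

(c) each of its elements is a direct or a reversed interval exchange.
\end{definition}

\begin{theorem}\label{th:sharp}
For a finite or countable set $F$ of nonsingular piecewise homeomorphisms the
following are equivalent:

(i) $F$ and the rotations generate an ample group;

(ii) every stationary random dense countable set invariant under all $f\in F$
is uniform;

(iii) $F$ is not exceptional.
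\end{theorem}

A map that fails to be nonsingular leaves no nonempty stationary set
invariant, so nothing is lost by excluding it. The three theorems are proved
in Sect.~\ref{sect6}. Two questions are left open: what happens for Borel maps
that are not piecewise continuous, and whether some imprimitive group of
interval exchanges, necessarily with uncountably many generators besides the
rotations, forces uniformity.

\section{Selectors and uniformity}\label{sect2}

For a Borel set $A\subset\T^n\times\T$, $n\ge0$, put $A_y=\{x:(y,x)\in A\}$.
(For $n=0$ the only $y$ is the empty tuple.)

\begin{definition}
We say that $X$ \emph{catches} $A$ if, almost surely, $X\cap A_y\ne\emptyset$
for every $y\in X^n_{\ne}$ such that $\mes A_y>0$.
\end{definition}

\begin{proposition}\label{criterion}
An a.s.\ infinite random countable set $X$ is uniform if and only if

(A) all the measures $\nu_n$ are absolutely continuous, and

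(B) $X$ catches every Borel subset of $\T^n\times\T$, for every $n\ge0$.
\end{proposition}

A criterion of this kind is implicit in \cite[Sects.~4, 5]{T2}. The proof
below borrows from there the use of selectors and of a maximal element, but
needs neither duality nor a Poisson process.

\begin{lemma}\label{selector}
Let $X$ satisfy (A) and (B), and let $Y$ be a random element of $X^n_{\ne}$.
Let $\lambda$ be an absolutely continuous probability measure on
$\T^n\times\T$ whose first marginal is the distribution of $Y$. Then, on an
extension of the probability space, there is a random point $Z\in X$ such that
$(Y,Z)$ has distribution $\lambda$.
\end{lemma}

\begin{proof}
Call a sequence $p=(p_k)_k$ of nonnegative random variables admissible if
$|p|=\sum_kp_k\le1$ and the measure
\[
m_p(C)=\Ex\sum_kp_k\One_C(Y,X_k)
\]
satisfies $m_p\le\lambda$. Increasing limits of admissible sequences are
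admissible. Start from $p=0$, and at step $j$ pass to an admissible majorant
for which $\Ex|p|$ is within $2^{-j}$ of its supremum over such majorants. The
limit $p$ is maximal. We claim that $|p|=1$ a.s.

Let $r$ be a density of $\lambda-m_p$ that vanishes off $\T^{n+1}_{\ne}$. Put
$A=\{r>0\}$ and $E=\{y:\mes A_y=0\}$. Then
\[
\Ex(1-|p|)\One_E(Y)=(\lambda-m_p)(E\times\T)=0\,,
\]
so $\mes A_Y>0$ a.s.\ on $\{|p|<1\}$. If the claim is false, (B) gives $k$ and
$\delta>0$ for which the event $B=\{|p|\le1-\delta,\ r(Y,X_k)>0\}$ has
positive probability. By (A), the measure
$C\mapsto\PP(B\cap\{(Y,X_k)\in C\})$ has a density $q$. Add to $p_k$ the
random variable $\One_B\cdot\min(\delta,r/q)(Y,X_k)$. It is positive a.s.\ on
$B$, and it increases the density of $m_p$ by at most $r$. This contradicts
maximality.

Thus $|p|=1$ and $m_p=\lambda$. Let $Z=X_k$ with conditional probability
$p_k$.
\end{proof}

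\begin{proof}[Proof of Proposition \ref{criterion}]
Both conditions are preserved by $\sim$. The sample $S$ satisfies (A). It
satisfies (B) because, given $y=(U_{k_1},\dots,U_{k_n})$, the remaining points
are still independent and uniform.

Let $X$ and $X'$ both satisfy (A) and (B). Suppose that we have constructed
$Y=(Y_1,\dots,Y_n)\in X^n_{\ne}$ and $Y'\in(X')^n_{\ne}$ with the same
distribution. If $n$ is even, let $Y_{n+1}$ be the first $X_k$ not yet used.
The distribution of $(Y,Y_{n+1})$ is absolutely continuous by (A), so Lemma
\ref{selector} gives $Y'_{n+1}\in X'$ such that $(Y',Y'_{n+1})$ has this
distribution too. If $n$ is odd, interchange the roles of $X$ and $X'$. The
resulting sequences enumerate $X$ and $X'$ and have the same distribution.
Hence $X\sim X'$; take $X'=S$.
\end{proof}

\begin{corollary}[cf.\ \cite{T1,T3}]\label{samples}
Unordered infinite samples from two equivalent nonatomic probability measures
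on a standard Borel space are identically distributed.
\end{corollary}

\begin{proof}
An isomorphism turns the first measure into $\mes$ on $\T$. A sample from the
second then satisfies (A) and (B), for the same reason as $S$.
\end{proof}

\section{Moving points separately}\label{sect3}

\emph{In Sections \ref{sect3}--\ref{sect5}, $G$ is a group of nonsingular
piecewise homeomorphisms that contains the rotations.}

An \emph{$n$-parameter family} in $G$ consists of bijections $\Phi_t\in G$,
indexed by a bounded open cube $\Theta\subset\R^n$ centered at $0$, such that
$\Phi_t(x)$ is Borel in $(t,x)$. The next definition is a nonsmooth substitute
for the statement that $t\mapsto\Phi_t(z)$ is a local diffeomorphism.

\begin{definition}\label{free}
The family is \emph{free} at $z\in\T^n$ if for every Borel set
$A\subset\T^n$ of density $1$ at $z$ there are an open box $Q\ni z$ and a
Borel set $W\subset\Theta\times Q$ such that, with $W^w=\{t:(t,w)\in W\}$,

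(a) $\Phi_t(w)\in A$ for all $(t,w)\in W$;

(b) the map $w\mapsto\One_{W^w}$ is continuous from $Q$ to $L^1(\Theta)$;

(c) $\mes W^z>0$.
\end{definition}

\begin{definition}
The group $G$ is \emph{mobile} if for every $n\ge1$

(M1) every finite $G$-quasi-invariant measure on $\T^n_{\ne}$ is absolutely
continuous;

(M2) at almost every $z\in\T^n$ some family in $G$ is free.
\end{definition}

\begin{lemma}\label{ac}
Let $\nu$ be a finite $G$-quasi-invariant measure on $\T^n$. Suppose that
there are countably many families in $G$ such that at $\nu$-almost every point
one of them is free. Then $\nu$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $C$ be a Lebesgue null Borel set carrying the singular part of $\nu$. For
$g\in G$ the set $g(C)$ is also null. Thus $\nu(g(C)\setminus C)=0$, whence
$\nu(C\setminus g^{-1}(C))=0$. By Fubini's theorem, for $\nu$-almost every
$z\in C$ each of our families satisfies $\Phi_t(z)\in C$ for almost all $t$.
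Taking $A=\T^n\setminus C$ in \ref{free}(a,c), we see that none of them is
free at such $z$. Therefore $\nu(C)=0$.
\end{proof}

\begin{proposition}\label{mobile}
If a mobile group $G$ consists of symmetries of a random dense countable set
$X$, then $X$ is uniform.
\end{proposition}

\begin{proof}
Condition (A) follows from (M1). To check (B), we consider Borel subsets of
$\T^n=\T^{n-1}\times\T$. The class of caught sets is closed under countable
unions. By (A) it is closed under adding a null set, since almost all sections
of a null set are null. It is also closed under $G$: if $X$ catches $B$, then
$g(X)$ catches $g(B)$ by nonsingularity, and so does $X$, because
$X\approx g(X)$.

It suffices to find a caught subset of positive measure in each $A$ of
positive measure. Indeed, by exhaustion each $A$ then contains a caught subset
of full measure in $A$.

Take a density point $z$ of $A$ at which some family is free. Take
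$Q=Q'\times J$ and $W$ as in \ref{free}, where $J$ is an arc, and put
$B^t=\{w:(t,w)\in W\}$. Fix $y\in Q'$ and a dense countable set $L\subset\T$,
and let
\[
E=\{t\in\Theta:L\cap B^t_y=\emptyset\}\,.
\]
The function $x\mapsto\mes(E\cap W^{(y,x)})$ vanishes on $L\cap J$ and is
continuous on $J$ by \ref{free}(b). So it vanishes identically, and by
Fubini's theorem $\mes B^t_y=0$ for almost all $t\in E$. (For rotations
compare \cite[Lemma~5.2]{T2}.)

Apply this to $L=X(\omega)$ and each of the countably many
$y\in L^{n-1}_{\ne}\cap Q'$. Fubini's theorem in $(\omega,t)$ shows that $X$
catches $B^t$ for almost every $t$. By \ref{free}(b,c) we have $\mes W>0$, so
one of these $B^t$ has positive measure. Its image $\Phi_t(B^t)$ is the
required subset of $A$.
\end{proof}

\section{Vector fields}\label{sect4}

This section and the next one deal only with the group.

\begin{proposition}\label{nonexc}
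If $G$ is not exceptional, then it is mobile.
\end{proposition}

The proof follows Lemma \ref{lie}.

On each arc of continuity a map $g\in G$ is monotone and preserves null sets,
hence is absolutely continuous. Also $g'\ne0$ a.e., and $\int|g'|=1$. Put
\[
u_g=1/g'\,,\qquad g^*v=(v\circ g)\,u_g\,.
\]
The function $u_g$ is the velocity field of the flow $g^{-1}R_sg$. It is
measurable, but need not be integrable. Let $V$ be the real linear span of all
$u_g$, modulo equality a.e. The chain rule gives $h^*u_g=u_{gh}$. Thus
$h^*V=V$ for $h\in G$; in particular, $V$ is translation invariant. It
contains the constants.

Choose $g_1=\mathrm{id},g_2,g_3,\dots\in G$ so that the functions
$u_j=u_{g_j}$ are dense in $\{u_g:g\in G\}$ for convergence in measure. Fix
finite Borel versions of them, with $u_1=1$. Let $P\subset\T$ be the group of
common periods of the elements of $V$, or equivalently of the $u_j$.
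Translation is continuous in measure, so $P$ is closed. Hence $P$ is finite or
equal to $\T$.

\begin{lemma}\label{period}
If $P\ne\{0\}$, then $G$ is exceptional.
\end{lemma}

\begin{proof}
If $P=\T$, then each $g'$ is constant, necessarily $\pm1$, and
\ref{def:exc}(c) holds. Let $P$ be finite, $d\in P$ and $g\in G$. For $v\in V$
both $g^*v$ and $u_g$ have period $d$, so $v(g(x+d))=v(g(x))$ a.e. Apply this
to $v=u_j(\cdot+t)$ and use Fubini's theorem. For almost every $x$, the
difference $g(x+d)-g(x)$ is a period of every $u_j$, and so lies in $P$. By
continuity this holds for all but finitely many $x$. Thus $g$ respects $P$,
and \ref{def:exc}(b) holds.
\end{proof}

Call $z\in\T^n$ \emph{regular} if the vectors $(u_j(z_1),\dots,u_j(z_n))$,
$j\ge1$, span $\R^n$.

\begin{lemma}\label{regfree}
For each $n$ there are a set $\T_0\subset\T$ of full measure and countably
many families in $G$ such that at every regular $z\in\T_0^n$ one of these
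families is free.
\end{lemma}

\begin{proof}
An absolutely continuous function on a compact interval agrees with a $C^1$
function outside a set of arbitrarily small measure \cite{Wh}. Consequently,
for all $a$ in a set $\T_0$ of full measure and for every $j$, there is a
$C^1$ diffeomorphism $\hat g_j$, defined near $a$, that has derivative
$1/u_j(a)$ at $a$ and agrees with $g_j$ on a set of density $1$ at $a$.

The families are
\[
\Phi_t=(g_{j_n}^{-1}R_{t_n}g_{j_n})\circ\dots\circ
(g_{j_1}^{-1}R_{t_1}g_{j_1})\,,\qquad t\in(-1,1)^n,
\]
for all choices of indices with $j_1=1$. Given a regular $z\in\T_0^n$, we can
choose the indices so that $\det\bigl(u_{j_k}(z_i)\bigr)_{i,k}\ne0$.

Fix $i$, take the maps $\hat g_{j_k}$ at $a=z_i$ (with
$\hat g_1=\mathrm{id}$), and let $D_i$ be the set where they all agree with
the corresponding $g_{j_k}$. For $(t,w)$ near $(0,z)$ define
\[
x_{i,0}=w_i\,,\qquad
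x_{i,k}=\hat g_{j_k}^{-1}\bigl(\hat g_{j_k}(x_{i,k-1})+t_k\bigr)
\quad(k=1,\dots,n)\,.
\]
These are $C^1$ functions of $(t,w)$. At $(0,z)$ they equal $z_i$, and there
$\partial x_{i,k}/\partial t_l$ is $u_{j_l}(z_i)\ne0$ for $l\le k$ and $0$ for
$l>k$. If $x_{i,1},\dots,x_{i,n}\in D_i$, then $\Phi_t(w_i)=x_{i,n}$. No
condition on $w_i$ itself is needed, because the first step is a rotation.

Given $A$ of density $1$ at $z$, introduce
\begin{align*}
F_0(t,w)&=(x_{1,n},\dots,x_{n,n})\,,& C_0&=A\,,\\
F_i(t,w)&=(x_{i,1},\dots,x_{i,n})\,,& C_i&=D_i^n\quad(i=1,\dots,n)\,.
\end{align*}
For $i=0,\dots,n$ the matrix $\partial F_i/\partial t$ is invertible at
$(0,z)$, and $C_i$ has density $1$ at $F_i(0,z)$. By the inverse function
theorem there are a cube $\Theta'\ni0$, a box $Q\ni z$ and $c>0$ such that all
the maps $F_i(\cdot,w)$, $w\in Q$, are injective on $\Theta'$ with Jacobians
at least $c$ in absolute value. Let
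\[
W=\{(t,w)\in\Theta'\times Q:F_i(t,w)\in C_i\text{ for }i=0,\dots,n\}\,.
\]
Then \ref{free}(a) holds by construction, and \ref{free}(c) holds because
$W^z$ has density $1$ at $0$. Finally, for every continuous $\psi$ on $\T^n$
and every $w\in Q$,
\[
\int_{\Theta'}|\One_{C_i}-\psi|\bigl(F_i(t,w)\bigr)\,\D t\le
c^{-1}\|\One_{C_i}-\psi\|_1\,.
\]
So $w\mapsto\One_{C_i}(F_i(\cdot,w))\in L^1(\Theta')$ is a uniform limit of
continuous maps. Multiplying these indicators we get \ref{free}(b).
\end{proof}

Points that are not regular produce functional equations. We pass from
measurable to bounded solutions by a classical device; see \cite{Ja}.

\begin{lemma}\label{trig}
Let $P=\{0\}$. Let $\nu$ be a finite measure on $\T^n_{\ne}$ under which each
coordinate $z_i$, and for $n\ge3$ also each difference $z_i-z_k$ ($i\ne k$),
has an absolutely continuous distribution. Then either $\nu$-almost every
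point is regular, or $V$ consists of trigonometric polynomials of bounded
degree.
\end{lemma}

\begin{proof}
Suppose that the first alternative fails, and restrict $\nu$ to the points
that are not regular. Choose a Borel function $c(z)\in\R^n\setminus\{0\}$ such
that $\sum_ic_i(z)u_j(z_i)=0$ for all $j$. For fixed $j$ and $t$, the function
$u_j(\cdot+t)=u_{g_jR_t}$ is an a.e.\ limit of functions $u_k$. The
coordinates being absolutely continuous, we get $\sum_ic_i(z)u_j(z_i+t)=0$ for
$\nu$-almost all $z$. By Fubini's theorem and the density of the $u_j$, for
$\nu$-almost every $z$ and every $u\in V$,
\begin{equation}\label{relation}
\sum_{i=1}^nc_i(z)\,u(z_i+t)=0\quad\text{for almost all }t\,.
\end{equation}
Taking $u=1$ gives $\sum_ic_i(z)=0$. This is impossible for $n=1$. For $n=2$
it turns \eqref{relation} into $z_1-z_2\in P$, which is impossible too. So
$n\ge3$.

Restricting $\nu$ further, renumbering the coordinates and normalizing, we may
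assume that $\nu$ is a probability measure, $c_n=-1$ and $|c_i|\le1$. With
$d_i=z_i-z_n$, each $u\in V$ satisfies
\begin{equation}\label{feq}
u(x)=\sum_{i<n}c_i(z)\,u(x+d_i)\quad\text{for almost all }(x,z)\,.
\end{equation}
The distributions of the $d_i$ are absolutely continuous, and
$\mes\{|u|>M\}\to0$ as $M\to\infty$. Hence for some $M$ we have
$\nu\{z:|u(x+d_i)|>M\}<1/n$ for all $x$ and all $i<n$. For almost every $x$
there is therefore a $z$ for which \eqref{feq} holds with all terms bounded by
$M$. Thus $u$ is essentially bounded.

Now we may take Fourier coefficients in \eqref{feq} and integrate in $z$:
\[
\hat u(k)=\hat u(k)\sum_{i<n}\int c_i(z)\,e(kd_i)\,\nu(\D z)\,.
\]
The sum does not depend on $u$, and it tends to $0$ as $|k|\to\infty$ by the
Riemann--Lebesgue lemma. So $\hat u(k)=0$ for all $|k|$ beyond a bound
independent of $u$.
\end{proof}

The next lemma is a form of Lie's description of finite-dimensional algebras
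of vector fields in one variable.

\begin{lemma}\label{lie}
If $P=\{0\}$ and $V$ consists of trigonometric polynomials of bounded degree,
then every $g\in G$ is a M\"obius map.
\end{lemma}

\begin{proof}
By translation invariance, the complexification of $V$ is spanned by
characters $e(kx)$, $k\in K$, where $K=-K$ is finite and $0\in K$. In
particular, $V$ is closed under differentiation.

Let $g\in G$ and $u=u_g$. The polynomial $u$ has no zeros, since $1/|u|$ is
integrable. So $g$ is smooth on its arcs of continuity, with $g'=1/u$. For
$v\in V$ and $\tilde v=g^*v$, differentiation gives
\[
u\tilde v'-u'\tilde v=g^*(v')\in V\,.
\]
Since $g^*V=V$ and the $u_g$ span $V$, the space $V$ is closed under this
bracket. The bracket of $e(jx)$ and $e(kx)$ is $2\pi\mathrm i(k-j)e((j+k)x)$.
Taking $k=\max K$, we see that no $j\in K$ satisfies $0<j<k$. Thus
$K=\{0,\pm k\}$, and $k=1$ because $P=\{0\}$.

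The function $u(x)e(g(x))=(g^*e)(x)$ is a trigonometric polynomial. Hence $g$,
after a change on a finite set, is smooth on the whole circle. A nonvanishing
real trigonometric polynomial of degree at most $1$ with $\int1/|u|=1$ has the
form
\[
u(x)=\pm\frac{|e(x)-w|^2}{1-|w|^2}\,,\qquad|w|<1\,.
\]
So $g'$ is, up to sign, a Poisson kernel, which is the derivative of a
M\"obius map. Then $g$ differs from a M\"obius map by a rotation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonexc}]
By Lemma \ref{period}, $P=\{0\}$. By Lemma \ref{lie}, the second alternative
of Lemma \ref{trig} cannot occur. Hence, for every $\nu$ as in \ref{trig}, one
of the families of Lemma \ref{regfree} is free at $\nu$-almost every point.
Taking $\nu=\mes$ we get (M2).

Let $\nu$ be a finite $G$-quasi-invariant measure on $\T^n_{\ne}$. Its
one-dimensional marginals are absolutely continuous, since $G$ contains the
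rotations. For $n\le2$ nothing more is required in \ref{trig}, and Lemma
\ref{ac} gives (M1). For $n\ge3$, the two-dimensional marginals of $\nu$ are
quasi-invariant, and so are absolutely continuous by the case $n=2$. Thus
$\nu$ is as in \ref{trig}, and Lemma \ref{ac} applies again.
\end{proof}

\section{Interval exchanges}\label{sect5}

For interval exchanges all the fields $u_g$ are constant, and we use the jumps
instead. The commutator of an interval exchange with a small rotation has
small support; this observation is familiar from \cite{DFG,Co}. We combine it
with the Jordan--Wielandt theorem \cite[Th.~3.3D]{DM}: \emph{a primitive
permutation group of an infinite set that contains a nontrivial permutation of
finite support contains the group $\Alt$ of all even permutations of finite
support.}

\begin{proposition}\label{iet}
If $G$ is ample and consists of direct and reversed interval exchanges, then
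$G$ is mobile.
\end{proposition}

For disjoint half-open arcs $I,J$ of equal length, let $\tau(I,J)$ exchange
them by translations and fix all other points.

\begin{lemma}\label{swaps}
Under the assumptions of \ref{iet}, $G$ contains every $\tau(I,J)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a permutation of $\T$ of finite support. For small $\eps>0$,
let $\sigma_\eps$ translate $[x,x+\eps)$ onto $[\sigma x,\sigma x+\eps)$ for
each $x$ in the support, and fix the rest of $\T$. Denote by $\Sigma$ the set
of all $\sigma$ such that $\sigma_\eps\in G$ for all sufficiently small
$\eps$. It is a group, since $(\sigma\rho)_\eps=\sigma_\eps\rho_\eps$ for
small $\eps$.

The right-continuous version $\tilde g$ of any $g\in G$ is a bijection of
$\T$. For small $\eps$, the map $(\tilde g\sigma\tilde g^{-1})_\eps$ equals
$g\sigma_\eps g^{-1}$ if $g$ is direct, and
$R_\eps g\sigma_\eps g^{-1}R_{-\eps}$ if $g$ is reversed. Hence $\tilde g$
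normalizes $\Sigma$.

Next, $\Sigma$ is nontrivial. Take a non-M\"obius $g\in G$. It has at least
one jump; let $a_1,\dots,a_m$ be all the points where $g(a-)\ne g(a+)$. The
images of the arcs between these points tile the circle. So the equations
$g(a_i-)=g(\sigma(a_i)+)$ define a permutation $\sigma$ of
$\{a_1,\dots,a_m\}$, and it has no fixed points. For small $\eps$,
\[
g^{-1}R_{\pm\eps}\,gR_{-\eps}=\sigma_\eps\,,
\]
where the sign is that of $g'$. Indeed, if $x=a_i+s$ with $0<s<\eps$, then
$g(x-\eps)\pm\eps=g(a_i-)\pm s=g(\sigma(a_i)+s)$; outside these arcs
$g(x-\eps)\pm\eps=g(x)$. Thus $\sigma\in\Sigma$.

Let $\tilde G$ be the permutation group generated by $\Sigma$ and all
$\tilde g$. An equivalence relation invariant under $\tilde G$ is rotation
invariant, so its classes are the cosets of a subgroup, and $G$ respects this
subgroup. Therefore $\tilde G$ is primitive. By the Jordan--Wielandt theorem
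it contains $\Alt$, and so $\Alt$ normalizes $\Sigma$. Conjugate a nontrivial
$\sigma\in\Sigma$ by an element of $\Alt$ so that the two supports have
exactly one common point. The commutator of the two permutations is a
$3$-cycle. All $3$-cycles are conjugate under $\Alt$, whence
$\Sigma\supset\Alt$.

Now let $I=[a,a+2\ell)$ and $J=[b,b+2\ell)$. The product $\sigma$ of the
transpositions $(a,b)$ and $(a+\ell,b+\ell)$ belongs to $\Sigma$. For large
$m$ and $\eps=\ell/m$, the map $\tau(I,J)$ is the product of the maps
$R_{k\eps}\sigma_\eps R_{-k\eps}\in G$, $0\le k<m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iet}]
Given $z\in\T^n_{\ne}$, choose rational $\delta>0$ and rational points
$a_i,b_i$ such that $|z_i-a_i|<\delta$ and the $2n$ closed arcs of radius
$2\delta$ around these points are disjoint. Put $I_i=[a_i-\delta,a_i+\delta)$,
$J_i=[b_i-\delta,b_i+\delta)$ and
\[
\Phi_t=\prod_{i=1}^n\tau(J_i,I_i+t_i)\,\tau(I_i,J_i)\,,\qquad
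t\in\Theta=(-\delta,\delta)^n.
\]
On the interior $Q$ of $I_1\times\dots\times I_n$ we have $\Phi_t(w)=w+t$. The
set $W=\{(t,w)\in\Theta\times Q:w+t\in A\}$ shows that this family is free at
$z$, which gives (M2). Only countably many families occur, so Lemma \ref{ac}
gives (M1).
\end{proof}

\begin{corollary}\label{ample}
If $G$ is ample, then it is mobile.
\end{corollary}

\begin{proof}
Ampleness excludes \ref{def:exc}(a,b). Use Proposition \ref{iet} if
\ref{def:exc}(c) holds, and Proposition \ref{nonexc} otherwise.
\end{proof}

\section{Proving the main results}\label{sect6}

\begin{proof}[Proof of Theorem \ref{th:dense}]
A uniform set is invariant under all direct interval exchanges, and these form
an ample group. Conversely, an ample group of symmetries consists of
nonsingular maps, as noted after \eqref{nu}. It is mobile by Corollary
\ref{ample}, and Proposition \ref{mobile} applies.
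\end{proof}

For Theorem \ref{th:general} the remaining point is that an infinite invariant
set must be dense. Statements of this type for random compact sets are studied
by Kra and Schmieding \cite{KS}.

\begin{proof}[Proof of Theorem \ref{th:general}]
Conditioning on the cardinality $N$ of $X$ preserves invariance. So we may
assume that $N$ is constant and nonzero. The given group $G$ then consists of
nonsingular maps and is mobile.

\emph{Case 1: some $g\in G$ does not preserve $\mes$.} Since $\int|g'|=1$,
there are $\kappa>1$ and a point $x$ in an arc of continuity such that
$|g'(x)|>\kappa$. Let $p(\ell)$ be the probability that $X$ misses a given
open arc of length $\ell$. Averaging over the position of the arc gives
\[
p(\ell)=\Ex\sum_J(\mes J-\ell)^+\,,
\]
where $J$ runs over the components of the complement of the closure of $X$.
For small $\ell$, the image of $(x,x+\ell)$ under $g$ is an arc of length at
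least $\kappa\ell$. By invariance $p(\ell)\le p(\kappa\ell)$, and so almost
surely no $J$ is longer than $\ell$. Thus $X$ is dense, and it is uniform by
Theorem \ref{th:dense}.

\emph{Case 2: $G$ preserves $\mes$.} Then each $g\in G$ has the form
$\pm x+c$ on each arc of continuity. We claim that $G$ acts ergodically on
every $\T^n$. By the standard criterion of weak mixing, it suffices to exclude
a nonzero finite-dimensional invariant subspace of $L^2(\T)$ orthogonal to the
constants. Such a subspace is spanned by characters; let $e(kx)$, $k\ne0$, be
one of them. For $g\in G$ the function $e(kg(x))$ is a trigonometric
polynomial. It equals $e(k(\pm x+c))$ on an arc, and hence everywhere. If
$|k|=1$, all elements of $G$ are isometries, and so are M\"obius maps. If
$|k|>1$, they all respect the subgroup of order $|k|$. Both contradict
ampleness, and the claim follows.

If $N=n<\infty$, list the points of $X$ in uniformly random order. The
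distribution of the list is $G$-invariant, and it is absolutely continuous by
(M1). By ergodicity it is $\mes$, as required.

Let $N=\infty$. Take an arc $I$, and let $f$ be the indicator of
$(\T\setminus I)^n$. By invariance,
\[
\PP(X\cap I=\emptyset)\le\Ex(f\circ g)(X_1,\dots,X_n)\quad\text{for all }
g\in G\,.
\]
The element of least norm in the closed convex hull of the functions
$f\circ g$ in $L^2(\T^n)$ is invariant, so it is the constant $(1-\mes I)^n$.
These convex combinations are bounded by $1$, and $(X_1,\dots,X_n)$ has a
density by (M1). Passing to the limit, we get
$\PP(X\cap I=\emptyset)\le(1-\mes I)^n$ for all $n$. Again $X$ is dense, and
Theorem \ref{th:dense} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Theorem \ref{th:dense} shows that (i) implies (ii).

Assume (iii). The group $G$ generated by $F$ and the rotations is not
exceptional. So it contains a non-M\"obius map, and $P=\{0\}$ by Lemma
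\ref{period}. Suppose that $G$ respects a subgroup $H\ne\T$, and let $h\in H$,
$g\in G$. Off a finite set, the function $g(x+h)-g(x)$ is continuous with
values in $H$. Since $H$ contains no arc, it is a step function. Hence
$g'(x+h)=g'(x)$ a.e.\ for every $g$, that is, $h\in P$. Thus $H=\{0\}$, and
(i) holds.

It remains to refute (ii) for exceptional $F$. In each case of Definition
\ref{def:exc} we give a stationary dense $F$-invariant set that violates (A).

(a) Let $m_1,m_2,\dots$ be independent random elements of the M\"obius group,
with a common distribution equivalent to Haar measure. Put
\[
X=\bigcup_km_k\bigl(\{0,\tfrac14,\tfrac12,\tfrac34\}\bigr)\,.
\]
For a M\"obius map $f$, the set $\{fm_k\}_k$ is a sample from an equivalent
measure. By Corollary \ref{samples} it is distributed like $\{m_k\}_k$, so
$f(X)\sim X$. The group has dimension $3$, so its orbits in $\T^4$ are null
sets, and $\nu_4$ charges one of them.

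(b) Put $X=S+H$. Off a finite set, each $f\in F$ maps cosets of the finite
group $H$ onto cosets. Thus $f(X)=f(S)+H$ a.s., and $f(S)\sim S$ by Corollary
\ref{samples}. Here $\nu_2$ charges the null set $\{z_1-z_2\in H\}$.

(c) Let $\Gamma\subset\T$ be a countable dense subgroup containing all the
constants $c$ in the formulas $\pm x+c$ for the maps of $F$. Put
$X=U_1+\Gamma$. Then $f(X)=\pm U_1+\Gamma\sim X$ for $f\in F$, and $\nu_2$
charges the null set $\{z_1-z_2\in\Gamma\}$.
\end{proof}

\end{document}
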